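\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\rt}{\mathsf r}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Bo}{\mathsf B}
\newcommand{\Co}{\mathsf C}
\newcommand{\rvec}{|0\rangle}
\newcommand{\lvec}{\langle0|}
\newcommand{\lK}{\langle K|}
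\newcommand{\rK}{|K'\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\id}{id}

\title{Bethe Vectors and Gaudin Determinant\\ in Open $\g$-Invariant Integrable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebraic Bethe ansatz is developed for open spin chains built on the Yangian of an arbitrary simple Lie algebra, with two integrable boundaries that preserve the Cartan subalgebra. The Bethe vectors are explicit sums of closed-chain Bethe vectors over the signs of the Bethe parameters. We prove that on shell they are eigenvectors of the double-row transfer matrix, we compute their scalar products, and we show that their norm is given by the Jacobian of the Bethe equations. This establishes Gaudin's hypothesis for open chains of any rank. The proofs rely on the zero mode method.
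\end{abstract}

\section{Introduction}

An open spin chain is integrable when its ends are described by solutions of the reflection equation. Its conserved quantities are then generated by a double-row transfer matrix \cite{Skl}. We consider chains whose bulk is a finite-dimensional module over the Yangian of a simple Lie algebra $\g$, and whose reflection matrices commute with the Cartan subalgebra. These \emph{diagonal} boundary conditions include free ends and longitudinal boundary fields.

The calculation of correlation functions starts from the eigenvectors and their norms. Gaudin's hypothesis \cite{Gau} asserts that the norm of a Bethe vector is, up to an explicit product, the Jacobian of the Bethe equations. For closed chains it was proved for $\mathfrak{gl}_2$ in \cite{Kor}, for $\mathfrak{gl}_3$ in \cite{Res}, for $\mathfrak{gl}_n$ and $\mathfrak{gl}(m|n)$ in \cite{TV,HLPRS}, and for $\mathfrak o_{2n+1}$ in \cite{LPR25}. A uniform theory of closed-chain Bethe vectors for the classical series has appeared recently \cite{LPR26}.

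Much less is known for open chains. Eigenvalues were obtained by the analytical Bethe ansatz, in which their form is postulated \cite{MN,AACDFR}. Eigenvectors were constructed by nesting, one series at a time: see \cite{dVGR,BR} for $\mathfrak{gl}_n$ and \cite{Gom,GR} for the orthogonal and symplectic algebras. The norm formula was proved in rank one \cite{Wang,KKMNST}. As far as we know, it has remained open in every higher rank, starting with $\mathfrak{sl}_3$, and no construction of the eigenvectors covers all simple Lie algebras.

We solve both problems with the zero mode method of Liashyk, Pakuliak and Ragoucy \cite{LPR}. They use the fact that a zero mode acts on a Bethe vector as the difference of two sums over partitions. They separate the two sums by means of twist parameters, and then let the zero modes propagate one simple relation into a whole family. An open chain has no twist. We show that a weighted sum over the signs of the Bethe parameters separates the two sums instead: it cancels the second one for every zero mode preserved by the boundary. The zero modes then propagate a relation with one Bethe parameter to any number of parameters (Proposition~\ref{key}). No nesting is needed.

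Our main results are Theorem~\ref{eigen} on the eigenvectors, Theorem~\ref{sum} on the scalar products and Theorem~\ref{norm} on the norm. They hold for every simple $\g$, for any irreducible modules at the sites, and for two boundaries of possibly different types.

Several ingredients come from earlier work. For $\mathfrak{sl}_2$, the expansion of open Bethe vectors over signs is found in \cite{KKMNST,RSV}, and signed shuffle formulas also occur in the theory of Hall modules \cite{Young}. Reflection matrices were interpreted as boundary states in \cite{GZ,PPV,GP}. Our closed-chain vectors are a rational counterpart of the weight functions of \cite{EKP}, and we derive their properties from a theorem of \cite{GTW}. The use of vacuum eigenvalues as free functions goes back to \cite{Kor}.

Section~\ref{s2} collects what we need on Yangians and closed chains. Section~\ref{s3} introduces the open models and their Bethe vectors, with examples in Section~\ref{s33}. Scalar products and norms are computed in Section~\ref{s4}, and Section~\ref{s5} is the conclusion. The longer proofs are given in five appendices.

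\section{Preliminaries}\label{s2}

\subsection{Algebraic context}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, invariant form $(\cdot,\cdot)$ and simple roots $\rt_i$. The letters $\beta,\gamma,\delta$ denote positive roots. The letter $\nu$ denotes a sum of simple roots, and $|\nu|$ is the number of its terms. We fix $c\neq0$ and set $c_{ij}=c(\rt_i,\rt_j)/2$.

\medskip\noindent{\bf Current presentation of the Yangian.}
The facts recalled before Theorem~\ref{twist} are standard, see \cite{Dr,GRW,GTL,GTW}. The Yangian $Y$ is generated by commuting elements $\xi_{i,r}$ and by elements $x^\pm_{i,r}$, $r\ge0$. They obey the Serre relations and
\begin{gather*}
[\xi_{i,0},x^\pm_{j,s}]=\pm(\rt_i,\rt_j)x^\pm_{j,s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\\
[a_{i,r+1},x^\pm_{j,s}]-[a_{i,r},x^\pm_{j,s+1}]=\pm c_{ij}\{a_{i,r},x^\pm_{j,s}\}\qquad\text{for } a=\xi\text{ or }a=x^\pm .
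\end{gather*}
The $x^\pm_{i,r}$ generate subalgebras $Y^\pm$ and the $\xi_{i,r}$ generate $Y^0$. One has $Y=Y^-\ot Y^0\ot Y^+$, and we set $Y^{\ge0}=Y^0Y^+$. On finite-dimensional modules the currents
\[
\xi_i(u)=1+c\sum_{r\ge0}\xi_{i,r}u^{-r-1},\qquad x_i^\pm(u)=c\sum_{r\ge0}x^\pm_{i,r}u^{-r-1}
\]
are rational functions. The substitution $u\to u-z$ defines a Hopf automorphism $\sh_z$, and $M_z$ is the pullback of a module $M$ by $\sh_z$.

With the convention $t^m x^\pm_{j,r}=x^\pm_{j,r+m}$, one has
\begin{equation}\label{log}
[\log\xi_i(u),x^\pm_{j,r}]=\pm\log\frac{u-t+c_{ij}}{u-t-c_{ij}}\;x^\pm_{j,r}.
\end{equation}
Hence the span $\mathfrak l$ of the coefficients of the series $\log\xi_i(u)$ contains elements $H_{j,m}$ such that $[H_{j,m},x^\pm_{i,r}]=\pm\delta_{ij}x^\pm_{i,r+m}$. We set $H_m=\sum_jH_{j,m}$. The element $H_2$ is a combination of the coefficients of $u^{-1}$ and $u^{-3}$.

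\medskip\noindent{\bf Zero modes.}
The modes with $r=0$ generate $\g$ and are primitive for the coproduct $\Delta$. We choose root vectors with $(x^+_\beta,x^-_\beta)=1$. The Yangian is generated by $\g$ and by elements $J(x)$, linear in $x\in\g$, which satisfy
\begin{gather}
[x,J(y)]=J([x,y]),\qquad \Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac c2[x\ot1,\Omega],\label{J}\\
H_1=J(h_0)-\tfrac c4\textstyle\sum_\beta|\beta|\{x^+_\beta,x^-_\beta\}.\nonumber
\end{gather}
Here $\Omega$ is the Casimir tensor, and $h_0\in\h$ is defined by $\rt_i(h_0)=1$ for all $i$. We put $\F=J(\g)+\g\g$, where $\g\g\supset\g$ is the span of the products of two zero modes. This space is stable under $\ad\g$ and contains $x^\pm_{i,1}$ and $\xi_{i,1}$.

\medskip\noindent{\bf Dual modules.}
We use two anti-automorphisms of $Y$:
\[
x_i^\pm(u)^{\rm t}=x_i^\mp(u),\quad\xi_i(u)^{\rm t}=\xi_i(u);\qquad
x_i^\pm(u)^*=x_i^\pm(-u),\quad\xi_i(u)^*=\xi_i(-u).
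\]
For $x\in\g$ they give $J(x)^{\rm t}=J(x^{\rm t})$, $x^*=-x$ and $J(x)^*=J(x)$. We normalize the root vectors so that $(x^+_\beta)^{\rm t}=x^-_\beta$. The two maps turn the dual space of a module $M$ into modules $M^{\rm t}$ and $M^*$. By \eqref{J}, $(M\ot N)^{\rm t}=N^{\rm t}\ot M^{\rm t}$.

\medskip\noindent{\bf The two coproducts.}
In the following theorem, $\mathsf R(z)$ is the element $\mathcal R^-(-z)^{-1}$ of \cite{GTW}, and the shift has been moved to the second tensor factor.

\begin{thm}[{\cite[Section 4]{GTW}}]\label{twist}
There is a series $\mathsf R(z)=1+\sum_{\nu\neq0}\mathsf R_\nu(z)$, with $\mathsf R_\nu(z)\in(Y^-_{-\nu}\ot Y^+_\nu)[[z^{-1}]]$, such that
\begin{equation}\label{tw}
(\id\ot\sh_z)\Delta(y)\cdot\mathsf R(z)=\mathsf R(z)\cdot\Delta^{D}_z(y),\qquad y\in Y.
\end{equation}
Here $\Delta_z^D$ is the deformed Drinfeld coproduct. It satisfies
\[
\Delta^D_z\xi_i(u)=\xi_i(u)\ot\xi_i(u-z),\qquad
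\Delta^D_zx^+_{i,0}=x^+_{i,0}\ot1+\sum_{r\ge0}\frac{\partial_z^r\xi_i(z)}{r!}\ot x^+_{i,r}.
\]
\end{thm}

Since $\ad\mathfrak l$ preserves $Y^\pm$, relation \eqref{tw} implies
\begin{equation}\label{tri}
y\ot1+1\ot y-\Delta(y)\in\bigoplus_{\nu\neq0}Y^-_{-\nu}\ot Y^+_\nu,\qquad y\in\mathfrak l .
\end{equation}
For $y=H_m$ we denote this element by $\rho_m$. From \eqref{J} one finds $\rho_1=c\sum_\beta|\beta|\,x^-_\beta\ot x^+_\beta$.

\subsection{Bethe vectors of the closed chain}

{\bf Sets and partitions.}
In a set $\bt=\{t_1,\dots,t_n\}$ of Bethe parameters, each $t_a$ has a color $i_a$, and $-t_a$ has the same color. The weight of the set is $\sum_a\rt_{i_a}$. We put
\[
c_{ab}=c_{i_ai_b},\qquad f(t_a,t_b)=\frac{t_a-t_b+c_{ab}}{t_a-t_b}=f(-t_b,-t_a),\qquad p_m(\bt)=\sum_at_a^m .
\]
Two parameters are \emph{linked} if $c_{ab}\ne0$. A set in the argument of a function of one or two variables means a product over its elements. For example, $\xi(\bt)=\prod_a\xi_{i_a}(t_a)$.

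Let $\A$ be the space of families $F=(F_\nu)$, where $F_\nu$ is a rational function of a set of weight $\nu$, symmetric in the parameters of each color. It is an associative algebra for the product
\[
(F\star F')(\bt)=\sum_{\{\bt_\so,\bt_\st\}\vdash\bt}F(\bt_\so)\,F'(\bt_\st)\,f(\bt_\so,\bt_\st),
\]
where the sum runs over the partitions of $\bt$ into two subsets. We use the same product for matrix-valued functions, and in each argument for functions of two sets. Multiplication by $p_m$ is a derivation of $\A$, and multiplication by a product of non-zero one-variable functions is an automorphism. The substitution $\bt\to-\bt$ is an anti-automorphism.

There are homomorphisms $\pi^\pm\colon Y^\pm\to\A$ which send $x^\pm_{i,r}$ to the function $(\pm t)^r$ of one parameter of color $i$. The map $\pi^+$ is the usual shuffle homomorphism \cite{En,Ts,HT}, and $\pi^-(y)(\bt)=\pi^+(y^{\rm t})(-\bt)$. Their images have poles only where linked parameters coincide. We set $E_\beta=\pi^+(x^+_\beta)$. As $E_\beta$ is an iterated commutator of constants,
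\begin{equation}\label{Eodd}
\pi^-(x^-_\beta)(\bt)=E_\beta(-\bt)=(-1)^{|\beta|-1}E_\beta(\bt).
\end{equation}

\medskip\noindent{\bf Pre-Bethe vectors.}
Let $M$ be a finite-dimensional module. Applying $\pi^+$ to the second factor of $\rho_m$ turns it into an $\End(M)$-valued function. Consider the equations
\begin{equation}\label{rec}
[H_m,X]+p_mX=\rho_m\star X,\qquad X(\varnothing)=1 .
\end{equation}
The operator $p_1(\bt)+\ad H_1$ is invertible for generic non-empty $\bt$. The equation with $m=1$ is therefore a recurrence relation with a unique rational solution $X=X_M$. This solution commutes with module maps, and $X(t)=x_i^-(t)$ for one parameter of color $i$.

\begin{prop}\label{preB}
The function $X$ has the following properties.
\begin{itemize}
\item[(i)] It satisfies \eqref{rec} for $m=2$. It is regular if linked parameters are distinct and no $t_a$ is a pole of $x^-_{i_a}(u)$.
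\item[(ii)] One has $(x^+_\beta+E_\beta)\star X=X\star D_\beta$. The component of $D_\beta$ of weight $\nu$ takes values in the image of $Y^{\ge0}_{\beta-\nu}$. It equals $x^+_\beta$ for $\nu=0$ and $\xi(\bt)E_\beta(\bt)$ for $\nu=\beta$.
\item[(iii)] One has $X_{M\ot N}=(1\ot X_N)\star\Gamma$, where $\Gamma(\bt)-X_M(\bt)\ot\xi(\bt)$ is a sum of operators which strictly raise the weight in $N$.
\item[(iv)] The operator $X_{M^*}(\bt)$ is the transpose of $(-1)^nX_M^{-1}(-\bt)$, the inverse being taken for $\star$.
\end{itemize}
\end{prop}

From now on $V$ is a finite-dimensional module with a greatest weight, whose weight space is spanned by one vector $\rvec$. Any tensor product of irreducible modules is of this kind. We write $\xi_i(u)\rvec=\alpha_i(u)\rvec$, and $\lvec$ is the covector of the same weight with $\langle0|0\rangle=1$. The off-shell Bethe vectors of the closed chain are $\BB(\bt)=X_V(\bt)\rvec$. The dual Bethe vectors $\CC(\bt)$ are the Bethe vectors of $V^{\rm t}$. Property (ii) gives the action of the zero modes
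\begin{equation}\label{zm}
x^+_\beta\,\BB=\BB\star(\alpha E_\beta)-E_\beta\star\BB .
\end{equation}
For a simple root this has the form of the action formulas used in \cite{LPR}.

\medskip\noindent{\bf Highest coefficient.}
We now apply $\pi^-\ot\pi^+$ to $\rho_m$ and define a function $Z(\bs|\bt)$ of two sets of equal weight by the case $m=1$ of
\begin{equation}\label{recZ}
\bigl(p_m(\bt)-p_m(-\bs)\bigr)Z=\rho_m\star Z,\qquad Z(\varnothing|\varnothing)=1.
\end{equation}
For instance, $Z(s|t)=c/(s+t)$. In (ii) and (iii) below, linked parameters are assumed distinct within $\bs$ and within $\bt$.

\begin{prop}\label{HC}
The function $Z$ has the following properties.
\begin{itemize}
\item[(i)] It satisfies \eqref{recZ} for $m=2$, and $Z^{-1}(\bs|\bt)=Z(-\bs|{-\bt})$.
\item[(ii)] Its only poles are simple ones at $s_a+t_b=0$, where $s_a$ and $t_b$ have the same color. The value of $Z\prod_a(s_a+t_a)$ at $\bs=-\bt$ is $c^n\prod_{a\ne b}f(t_a,t_b)$.
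\item[(iii)] The scalar products of the closed chain are
\begin{equation}\label{Scl}
\CC(-\bs)\,\BB(\bt)=\bigl(\alpha(-\bs)Z\bigr)\star\bigl(\alpha(\bt)Z^{-1}\bigr).
\end{equation}
The right-hand side is holomorphic for arbitrary holomorphic functions $\alpha_i$.
\end{itemize}
\end{prop}

Both propositions are proved in Appendix~\ref{ApA}.

\section{Bethe vectors in open models}\label{s3}

\subsection{Boundary states and transfer matrix}

Let $\theta$ be an automorphism of $\g$ which fixes $\h$ pointwise and satisfies $\theta^2=\id$. Let $\kk$ and $\m$ be its eigenspaces for the eigenvalues $1$ and $-1$. A root is called \emph{even} or \emph{odd} according to whether its root vector lies in $\kk$ or in $\m$. The case $\theta=\id$ describes a free end.

We gather the two rows of the transfer matrix into one finite-dimensional auxiliary module $U$. A reflection matrix then becomes a vector or a covector of $U$.

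\begin{defi}\label{bstate}
A non-zero covector $\lK$ on $U$ is a \emph{boundary state} of type $\theta$ if
\begin{itemize}
\item[(K1)] $\lK\kk=0$;
\item[(K2)] $\lK J(\m)\subset\lK\m$;
\item[(K3)] each $\lK\xi_i(u)$ is an even function of $u$, which is not constant when $\rt_i$ is odd.
\end{itemize}
A vector $\rK\in U$ is a boundary state of type $\theta'$ if it obeys the same conditions for $\theta'$, with the operators acting on the left.
\end{defi}

Conditions (K1) and (K2) express invariance under the twisted Yangian of \cite{DMS}, and (K3) is the pair structure of integrable states \cite{PPV,GP}. We check in Section~\ref{s33} that the usual reflection matrices satisfy them.

\begin{lem}\label{kl}
A boundary state satisfies $\lK H_2=0$. If $\beta$ is odd and $y\in\F$ has weight $\pm\beta$, then $\lK y$ is a multiple of $\lK x^\pm_\beta$. For the odd simple roots of $\theta$ and of $\theta'$ respectively, there are unique numbers $k_i$ and $k_i'$ such that
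\begin{equation}\label{kdef}
\lK x^\pm_{i,1}=\mp k_i\lK x^\pm_{i,0},\qquad x^\pm_{i,1}\rK=\pm k'_i\,x^\pm_{i,0}\rK .
\end{equation}
\end{lem}

\begin{proof}
The currents $\xi_i(u)$ commute, so (K3) shows that $\lK$ annihilates $\log\xi_i(u)-\log\xi_i(-u)$. This gives $\lK H_2=0$. A product of two weight vectors of $\g$ with odd total weight has one factor in $\kk$, and we may move this factor to the left. The second claim then follows from (K1) and (K2).

In particular, $\lK$ annihilates $x^-_{i,1}-kx^-_{i,0}$ and $x^+_{i,1}-\tilde kx^+_{i,0}$ for some $k$ and $\tilde k$. Its annihilator is closed under commutators, so it contains
\[
\bigl[(\ad H_2)^r(x^+_{i,1}-\tilde kx^+_{i,0}),\,x^-_{i,1}-kx^-_{i,0}\bigr]=\xi_{i,2r+2}-(k+\tilde k)\xi_{i,2r+1}+k\tilde k\,\xi_{i,2r}.
\]
By (K3) it contains every $\xi_{i,2r}$ but not every $\xi_{i,2r+1}$. Hence $\tilde k=-k$, which also proves uniqueness. The argument for $\rK$ is the same.
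\end{proof}

The signs in \eqref{kdef} are chosen so that $\rK$, read as a covector on $U^{\rm t}$ or on $U^*$, is a boundary state with the same parameters $k'_i$.

Let $\check R\colon U\ot V\to V\ot U$ be a module map. The \emph{double-row transfer matrix} is
\begin{equation}\label{T}
\T=\bigl(\id\ot\lK\bigr)\,\check R\,\bigl(\rK\ot\id\bigr)\in\End(V).
\end{equation}
We also need the vacuum block $R_0=(\lvec\ot\id)\check R(\id\ot\rvec)\in\End(U)$. By \eqref{tri} it commutes with the currents $\xi_i(u)$.

\subsection{Zero modes and on-shell Bethe vectors}

To the state $\lK$ we attach the functions
\[
\kappa_i(t)=\begin{cases}1/t,&\rt_i\text{ even},\\(k_i-t)/t,&\rt_i\text{ odd},\end{cases}
\qquad w(\bt)=\kappa(\bt)\prod_{a<b}f(-t_a,t_b),
\]
and the \emph{folding}
\[
\Phi(F)(\bt)=\sum_{\sigma\in\{\pm1\}^n}w(\sigma\bt)\,F(\sigma\bt),\qquad \sigma\bt=\{\sigma_1t_1,\dots,\sigma_nt_n\}.
\]
In the same way $\theta'$ and $k'_i$ define $\kappa'$, $w'$ and $\Phi'$. The off-shell Bethe vectors of the open chain and their duals are
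\begin{equation}\label{Bopen}
\Bo(\bt)=\sum_\sigma w(\sigma\bt)\,\BB(\sigma\bt),\qquad
\Co(\bt)=\sum_\sigma w(\sigma\bt)\,\alpha(\sigma\bt)\,\CC(-\sigma\bt).
\end{equation}

We call a set $\bt$ \emph{regular} if two conditions hold. First, $w$, $w'$ and $\alpha$ have only finite non-zero factors at all the points $\sigma\bt$. Second, no $\pm t_a$ is a pole of $x^+_{i_a}(u)$ or $x^-_{i_a}(u)$ on $V$. In particular $t_a\neq0$, and $t_a\ne\pm t_b$ for linked parameters. A regular set is \emph{on shell} if it solves the \emph{Bethe equations} $\mathcal E_a(\bt)=1$, $a=1,\dots,n$, where
\begin{equation}\label{BE}
\mathcal E_a(\bt)=\frac{\alpha(t_a)\,\kappa(t_a)\,\kappa'(t_a)}{\alpha(-t_a)\,\kappa(-t_a)\,\kappa'(-t_a)}
\prod_{b\ne a}\frac{(t_a-t_b-c_{ab})(t_a+t_b-c_{ab})}{(t_a-t_b+c_{ab})(t_a+t_b+c_{ab})}.
\end{equation}
Changing the sign of $t_a$ divides $\alpha(\bt)w(\bt)/w'(-\bt)$ by $\mathcal E_a$. Moreover, this change inverts $\mathcal E_a$ and preserves the other $\mathcal E_b$. So the Bethe equations say that
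\begin{equation}\label{BE2}
\alpha(\sigma\bt)\,w(\sigma\bt)=\Lambda\,w'(-\sigma\bt)\qquad\text{for all }\sigma,
\end{equation}
with a number $\Lambda\ne0$ independent of $\sigma$.

\begin{lem}\label{ideal}
Let $F$ and $P$ be scalar or matrix-valued elements of $\A$.
\begin{itemize}
\item[(i)] If $\Phi(F)=0$, then $\Phi(F\star P)=0$. The same holds for $\Phi\ot\Phi$ and functions of two sets.
\item[(ii)] Suppose that $\Phi'$ annihilates the function $F(-\bt)$. Then $\Phi\bigl(P\star(\alpha F)\bigr)$ vanishes at an on-shell set $\bt$, provided that $F$ and $P$ are regular on the subsets of all the $\sigma\bt$.
\end{itemize}
\end{lem}

\begin{proof}
For any partition of $\bt$ we have
\begin{align*}
w(\bt)f(\bt_\so,\bt_\st)&=w(\bt_\so)\,w(\bt_\st)\cdot f(\bt_\so,\bt_\st)f(-\bt_\so,\bt_\st),\\
w'(-\bt)f(\bt_\so,\bt_\st)&=w'(-\bt_\so)\,w'(-\bt_\st)\cdot f(\bt_\so,\bt_\st)f(\bt_\so,-\bt_\st).
\end{align*}
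In the first line the product after the dot is even in each parameter of $\bt_\so$. The sum over their signs therefore produces $\Phi(F)(\bt_\so)$, which proves (i). For (ii), we use \eqref{BE2} to replace $w(\sigma\bt)\alpha(\sigma\bt_\st)$ by $\Lambda w'(-\sigma\bt)/\alpha(\sigma\bt_\so)$. Then we apply the second line and sum over the signs of $\bt_\st$.
\end{proof}

The next proposition is the heart of the paper. It is proved in Appendix~\ref{ApB} by induction with the zero modes.

\begin{prop}\label{key}
Let $\lK$ be a boundary state and $\Phi$ its folding. Then
\begin{itemize}
\item[(i)] $\Phi(E_\beta)=0$ for every even root $\beta$;
\item[(ii)] $\Phi\bigl(\lK X_U\bigr)(\bt)=0$ for $\bt\neq\varnothing$;
\item[(iii)] $(\Phi\ot\Phi)(Z)(\bs|\bt)=0$ for $\bt\ne\varnothing$.
\end{itemize}
\end{prop}

By (i) and Lemma~\ref{ideal}, the folding removes the second half of the action \eqref{zm}:
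\begin{equation}\label{zmo}
x^+_\beta\,\Bo=\Phi\bigl(\BB\star(\alpha E_\beta)\bigr)\qquad\text{for even }\beta .
\end{equation}
If $\beta$ is also even for $\theta'$, the remaining half vanishes on shell, by \eqref{Eodd} and Lemma~\ref{ideal}(ii). Thus on-shell Bethe vectors are highest weight vectors for the symmetry common to the two boundaries.

\begin{thm}\label{eigen}
Let $\bt$ be on shell, and assume that no $\pm t_a$ is a pole of $x^+_{i_a}(u)$ or $x^-_{i_a}(u)$ on $U$. Then
\[
\T\,\Bo(\bt)=\tau(\bt)\,\Bo(\bt),\qquad \Co(\bt)\,\T=\tau(\bt)\,\Co(\bt),\qquad
\tau(\bt)=\lK\,\xi(\bt)R_0\,\rK .
\]
\end{thm}

The proof is given in Appendix~\ref{ApC}. The vectors \eqref{Bopen} and the equations \eqref{BE} depend on the boundary states only through $\theta$, $\theta'$, $k_i$ and $k_i'$. Hence all the transfer matrices with these data have the same Bethe eigenvectors, whatever the auxiliary module.

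\subsection{Special cases of boundary states}\label{s33}

{\bf Classical series.}
Let $W$ be the vector representation of $\mathfrak{sl}_N$, $\mathfrak o_N$ or $\mathfrak{sp}_N$, with $J=0$. We take the form $\tr(xy)$ for $\mathfrak{sl}_N$ and $\frac12\tr(xy)$ otherwise, and we set $N'=N$, $N-2$, $N+2$ respectively. Let $U=W_u\ot(W_u)^*=\End(W)$, with $u$ generic. By \eqref{J}, the Yangian acts on a matrix $K$ by
\[
x\cdot K=[x,K],\qquad J(x)\cdot K=u\{x,K\}+\tfrac c2\bigl(\Pi(xK)-x\,\Pi(K)\bigr).
\]
Here $\Pi(K)$ equals $\tr K-K/N$, $\tr K-K^\dagger$ or $\tr K+K^\dagger$ respectively, where $\dagger$ is the adjoint for the invariant form of $W$.

Let $G$ be a diagonal matrix with $G^2=1$, such that $G^\dagger=\pm G$ in the last two cases, and let $\theta$ be the conjugation by $G$. For $K=\zeta+\eta G$ with $\eta=u-cN'/4$, and for $x\in\m$, we get
\[
x\cdot K=2\eta\,xG,\qquad J(x)\cdot K=2\eta\,\bigl(\zeta-\tfrac c4\tr G\bigr)\,x .
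\]
Condition (K1) is clear. For $\mathfrak{sl}_N$, and when $G^\dagger=-G$, one has $\m G=\m$, so (K2) holds for every $\zeta$. When $G^\dagger=G$ it holds for $\zeta=\frac c4\tr G$.

To check (K3), let $\xi_i^\mu(v)$ be the eigenvalue of $\xi_i(v)$ on the vector of weight $\mu$ in $W$. By \eqref{tri}, $\xi_i(v)$ is triangular on the space of diagonal matrices, with the even diagonal entries $\xi^\mu_i(v-u)\xi^\mu_i(-v-u)$. For generic $u$ the commuting operators $H_{j,1}$ have simple joint spectrum on this space, so $\xi_i(v)$ itself is even there. Also $\xi_{i,1}\cdot K\ne0$, as one sees at large $u$. Thus $K$ is a vector boundary state, and the formulas above show that its parameters \eqref{kdef} do not depend on $u$.

The covectors $M\mapsto\tr(KM)$ are treated in the same way, with $c$ replaced by $-c$. Let $T(u)$ be the monodromy matrix with auxiliary space $W_u$. By crossing symmetry, \eqref{T} becomes, up to a scalar factor,
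\[
\T=\tr\Bigl(\bigl(\zeta+(u+\tfrac{cN'}4)G\bigr)\,T(u)\,\bigl(\zeta'+(u-\tfrac{cN'}4)G'\bigr)\,T(\tfrac{cN'}2-u)^{-1}\Bigr).
\]
This is Sklyanin's transfer matrix. The signs may appear in any order along the diagonals of $G$ and $G'$. The eigenvalue in Theorem~\ref{eigen} takes the doubled form used in the analytical Bethe ansatz,
\[
\tau(\bt)=\sum_\mu\tau_\mu(u)\,\xi^\mu(\bt-u)\,\xi^\mu(-\bt-u),
\]
with coefficients $\tau_\mu(u)$ independent of $\bt$.

\begin{exam}
Take $\g=\mathfrak{sp}_4$ and $\kk=\mathfrak{sp}_2\oplus\mathfrak{sp}_2$. The short root $\rt_1$ is odd and $\beta=2\rt_1+\rt_2$ is even. For $t_1,t_2$ of color $1$ and $s$ of color $2$, a direct calculation gives
\[
E_\beta\propto\frac1{(t_1-s)(t_2-s)},\qquad
\Phi(E_\beta)\propto\frac{2k_1-c}{(t_1^2-s^2)(t_2^2-s^2)} .
\]
So Proposition~\ref{key}(i) forces $k_1=c/2$. This is indeed the value given by \eqref{kdef} for $K=G$, a reflection matrix without a free parameter.
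\end{exam}

\noindent{\bf Free ends for any $\g$.}
The following statement, proved in Appendix~\ref{ApE}, provides open chains for all the exceptional algebras as well.

\begin{prop}\label{exist}
Let $\g$ be any simple Lie algebra and $W$ any irreducible finite-dimensional $Y$-module. For generic $u$, the module $U=W_u\ot(W_u)^*$ has a vector and a covector boundary state with $\theta=\id$.
\end{prop}

When $V$ is a tensor product of irreducible modules, one takes for $\check R$ the product of the rational $R$-matrices \cite{Dr}.

\section{Scalar products in open models}\label{s4}

\subsection{Sum formula}

The scalar products of the open chain involve the same highest coefficient as those of the closed chain. The sum over partitions is replaced by a sum over signs.

\begin{thm}\label{sum}
Set $A(\bt)=\alpha(\bt)w(\bt)$. For off-shell sets $\bs$ and $\bt$ of equal weight,
\begin{equation}\label{S}
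\Co(\bs)\,\Bo(\bt)=\sum_{\sigma,\sigma'}A(\sigma\bs)\,A(\sigma'\bt)\,Z(-\sigma\bs\,|-\sigma'\bt).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Bopen} and \eqref{Scl}, the left-hand side equals
\begin{equation}\label{S2}
(\Phi\ot\Phi)\Bigl(\bigl(\alpha(\bs)\alpha(-\bs)Z\bigr)\star\bigl(\alpha(\bs)\alpha(\bt)Z^{-1}\bigr)\Bigr).
\end{equation}
The factor $\alpha(\bs)\alpha(-\bs)$ is even in each parameter, so it commutes with the folding. By Proposition~\ref{key}(iii) and Lemma~\ref{ideal}(i), the first factor of the $\star$-product may be replaced by $1$. It remains to use $Z^{-1}(\bs|\bt)=Z(-\bs|{-\bt})$.
\end{proof}

Note that this argument identifies \eqref{S2} with the right-hand side of \eqref{S} for arbitrary functions $\alpha_i$.

\subsection{Norm of on-shell Bethe vectors}

The Gaudin matrix is $\G_{ab}=\partial\log\mathcal E_a/\partial t_b$. Its off-diagonal entries are
\begin{equation}\label{Goff}
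\G_{ab}=\frac{2c_{ab}}{(t_a+t_b)^2-c_{ab}^2}-\frac{2c_{ab}}{(t_a-t_b)^2-c_{ab}^2}.
\end{equation}
For a regular set, such an entry is non-zero exactly when $t_a$ and $t_b$ are linked.

\begin{thm}\label{norm}
For any simple Lie algebra $\g$, any two boundary states and any on-shell set $\bt$ of cardinality $n$,
\begin{equation}\label{N}
\Co(\bt)\,\Bo(\bt)=(-c)^n\,A(\bt)\,A(-\bt)\prod_{a\ne b}f(t_a,t_b)\;\det\G .
\end{equation}
In particular, every non-degenerate regular solution of the Bethe equations gives a non-zero Bethe vector.
\end{thm}

The proof is given in Appendix~\ref{ApD}.

\begin{exam}
Take one parameter and two free ends. The Bethe equation is $\alpha(t)=\alpha(-t)$. When it holds, \eqref{S} reduces to
\[
\Co(s)\Bo(t)=\frac{2c\,\alpha(t)}{s}\cdot\frac{\alpha(s)-\alpha(-s)}{s^2-t^2}.
\]
As $s\to t$ this tends to $c\,\alpha(t)^2\G_{11}/t^2$, in agreement with \eqref{N}.
\end{exam}

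\section{Conclusion}\label{s5}

We have obtained the Bethe vectors of open $\g$-invariant chains with diagonal boundaries by folding those of the closed chain. The integrability of a boundary enters through the three identities of Proposition~\ref{key}. They yield the eigenvector property, the sum formula for scalar products and the Gaudin determinant, uniformly in $\g$.

We have not addressed the completeness of the Bethe vectors or the singular solutions of the Bethe equations. Boundaries which break the Cartan subalgebra, including those attached to outer automorphisms, are also outside the scope of our theorems.

\appendix

\section{Proofs of Propositions~\ref{preB} and~\ref{HC}}\label{ApA}

{\bf Properties of $X$.}
Let the first factor of $\mathsf R(z)$ act on $M$ and apply $\pi^+$ to the second. Under $\pi^+$ the map $\sh_z$ becomes the shift $\bt\to\bt+z$. So \eqref{tw} for $y=H_m$ becomes \eqref{rec} at the point $\bt+z$. For $m=1$ this equation has a unique solution in Laurent series in $z^{-1}$. Hence the image of $\mathsf R(z)$ is the expansion of $X(\bt+z)$ at $z=\infty$.

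An identity between rational functions can be checked on this expansion. The choice $y=H_2$ gives \eqref{rec} for $m=2$. The choice $y=x^+_{i,0}$ gives (ii) for a simple root, with $D_{\rt_i}=x^+_{i,0}+\xi_i(t)$. The map $x\mapsto X^{-1}\star(x+\pi^+(x))\star X$ respects commutators of positive root vectors. Thus $D_\beta$ is an iterated commutator of the $D_{\rt_i}$, and (ii) follows.

We prove the regularity in (i) by induction on $n$. The case $n=1$ is clear. For $n\ge2$, the right-hand sides of \eqref{rec} are regular. So $X$ is regular unless $-p_1(\bt)$ is an eigenvalue of $\ad H_1$ and $-p_2(\bt)$ is an eigenvalue of $\ad H_2$. These two conditions define a set of codimension two, which cannot contain a polar divisor.

For (iii), substitute $X_{M\ot N}=(1\ot X_N)\star\Gamma$ in \eqref{rec} with $m=1$. Using (ii) for $N$, we find
\[
[\Delta H_1,\Gamma]+p_1\Gamma=c\sum_\beta|\beta|\,\bigl(x^-_\beta\ot(D_\beta-x^+_\beta)\bigr)\star\Gamma .
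\]
This recurrence relation takes place in the tensor product of $\End(M)$ with the image of $Y^{\ge0}$ in $\End(N)$, so $\Gamma$ takes its values there. We reduce it modulo the ideal of operators which strictly raise the weight in $N$. It becomes
\[
[H_1\ot1,\Gamma]+p_1\Gamma=c\sum_\beta|\beta|\,(x^-_\beta\ot\xi E_\beta)\star\Gamma,
\]
and the unique solution of this equation is $X_M(\bt)\ot\xi(\bt)$.

Finally, $X^{-1}$ is determined by $[H_1,X^{-1}]+p_1X^{-1}=-X^{-1}\star\rho_1$. Transpose \eqref{rec} for $M^*$ and change $\bt$ to $-\bt$. Since $H_1^*=H_1$ and $(x^-_\beta)^*=-x^-_\beta$, relation \eqref{Eodd} shows that the transpose of $(-1)^nX_{M^*}(-\bt)$ obeys the same equation. This proves (iv).\qed

\medskip\noindent{\bf Properties of $Z$.}
As above, $(\pi^-\ot\pi^+)\mathsf R(z)$ is the expansion of $Z(\bs|\bt+z)$, and this gives \eqref{recZ} for $m=2$. By \eqref{Eodd}, $\rho_1$ is unchanged when both sets change sign. Hence $Z(-\bs|{-\bt})$ satisfies the recurrence relation for $Z^{-1}$. This proves (i).

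Multiply $Z$ by all the factors $s_a+t_b$ with equal colors. By induction, both equations \eqref{recZ} then have regular right-hand sides. For $n\ge2$ the polynomials $p_1(\bt)+p_1(\bs)$ and $p_2(\bt)-p_2(\bs)$ are coprime, so the product is regular. Next let all the $s_a+t_a$ be of order $\varepsilon$. In $\rho_1\star Z$, the only terms of order $\varepsilon^{1-n}$ are those in which $\rho_1$ takes a single pair $s_a,t_a$. The coefficient of such a term tends to $c\prod_{b\ne a}f(t_a,t_b)f(t_b,t_a)$. Induction now gives the value stated in (ii).

For (iii), put $S=\CC(-\bs)\BB(\bt)$ and let $H_1\rvec=d\rvec$. Relation \eqref{rec} gives
\[
H_1\BB=(d-p_1)\BB+c\sum_\beta|\beta|\,x^-_\beta\,(E_\beta\star\BB).
\]
We compute $\CC(-\bs)H_1\BB(\bt)$ by acting to the right and to the left. In each case we evaluate the resulting zero mode on the other Bethe vector by \eqref{zm}. The terms without $\alpha$ are the same in the two calculations and cancel. What remains is the case $m=1$ of
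\begin{equation}\label{recS}
\bigl(p_m(\bt)-p_m(-\bs)\bigr)S=\bigl(\alpha(-\bs)\rho_m\bigr)\star S-S\star\bigl(\alpha(\bt)\rho_m\bigr).
\end{equation}
By \eqref{recZ}, the right-hand side of \eqref{Scl} satisfies \eqref{recS} for $m=1,2$ and for any $\alpha_i$. The case $m=1$ proves \eqref{Scl}. For $n=1$ this function is $c(\alpha(-s)-\alpha(t))/(s+t)$, which is holomorphic. For $n\geq2$, induction and \eqref{recS} show that it is holomorphic outside a set of codimension two, hence holomorphic.\qed

\section{Proof of Proposition~\ref{key}}\label{ApB}

We first determine the shape of $\rho_2$.

\begin{lem}\label{rho}
There are elements $y^\pm_\beta\in\F\cap Y^\pm$ of weight $\pm\beta$ such that
\[
\rho_2=\sum_\beta\bigl(x^-_\beta\ot y^+_\beta+y^-_\beta\ot x^+_\beta\bigr).
\]
\end{lem}

\begin{proof}
Write $\bar\Delta(y)=\Delta(y)-y\ot1-1\ot y$. By \eqref{J}, $\bar\Delta(\F)\subset\g\ot\g$. We have $[\F,\g]\subset\F$ and
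\[
[x\ot y,x'\ot y']=[x,x']\ot yy'+x'x\ot[y,y'].
\]
It follows that $\bar\Delta$ maps $[\F,\F]+\g\F+\F$ into $\g\ot\F+\F\ot\g$. The coefficient of $cu^{-3}$ in $\log\xi_i(u)$ is
\[
[x^+_{i,1},x^-_{i,1}]-c\,\xi_{i,0}\xi_{i,1}+\tfrac{c^2}3\xi_{i,0}^3 .
\]
Hence $\rho_2\in\g\ot\F+\F\ot\g$. By \eqref{tri}, it also lies in $Y^-\ot Y^+$. In each factor, choose a weight basis adapted both to the flag $\g\subset\F$ and to the subspace $Y^\mp$. The expansion of $\rho_2$ in these bases has the stated form.
\end{proof}

For one parameter, the explicit values of $X$ and $Z$ show that $\rho_2$ acts as $c(x^-_{i,1}+t\,x^-_{i,0})$ in \eqref{rec} and as $c(t-s)$ in \eqref{recZ}. Also, for one parameter of color $i$,
\begin{equation}\label{base}
\Phi(1)=0\quad\text{if $\rt_i$ is even},\qquad \Phi(t+k_i)=0\quad\text{if $\rt_i$ is odd}.
\end{equation}

\noindent{\bf Proof of (i) and (ii).}
Let $\psi_\nu$ and $\varphi_\nu$ be the components of weight $\nu$ of $\Phi(\lK X_U)$ and $\Phi(\lK\rho_2)$. We prove by induction on $|\nu|\geq1$ that $\psi_\nu=\varphi_\nu=0$, and that $\Phi(E_\nu)=0$ if $\nu$ is an even root. By Lemma~\ref{ideal}(i), a component which is already known to fold to zero may be dropped whenever it is the left factor of a product.

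Apply $\lK$ and $\Phi$ to \eqref{rec} with $m=2$. Since $\lK H_2=0$ and $p_2$ is even, we obtain
\begin{equation}\label{B1}
\psi_\nu\cdot\bigl(p_2(\bt)-H_2\bigr)=\varphi_\nu .
\end{equation}
Next let $\gamma$ be an even root such that $\nu-\gamma$ is zero or a sum of simple roots. Apply $\lK$ and $\Phi$ to the zero mode relation of Proposition~\ref{preB}(ii) for $\gamma$. We have $\lK x^+_\gamma=0$, and $\lK\xi(\bt)$ is even in each parameter. The component of weight $\nu$ therefore reads
\begin{equation}\label{B2}
\psi_\nu\,x^+_\gamma=\begin{cases}\Phi(E_\gamma)\,\lK\bigl(1-\xi(\bt)\bigr),&\nu=\gamma,\\0,&\nu\ne\gamma.\end{cases}
\end{equation}
By \eqref{B1}, $\varphi_\nu=0$ implies $\psi_\nu=0$. If $\nu$ is not a root, then $\varphi_\nu=0$ by Lemma~\ref{rho}. Two cases remain.

\begin{itemize}
\item \emph{$\nu=\beta$ is an even root.} By Lemma~\ref{rho} and (K1), $\varphi_\beta=\Phi(E_\beta)\lK y^-_\beta$. So it suffices to show that $\Phi(E_\beta)=0$. If $\beta$ is a sum of even simple roots, this follows from \eqref{base} and Lemma~\ref{ideal}(i). Otherwise $|\beta|\ge2$, and some parameter $t_a$ has a color $i$ with $\rt_i$ odd. Suppose that $\Phi(E_\beta)\ne0$. Then \eqref{B1} and \eqref{B2} give
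\[
\lK y^-_\beta\bigl(p_2(\bt)-H_2\bigr)^{-1}x^+_\beta=\lK\bigl(1-\xi(\bt)\bigr).
\]
Send all the parameters except $t_a$ to $+\infty$. We get $\lK\xi_i(t_a)=\lK$, which contradicts (K3).

\item \emph{$\nu=\beta$ is an odd root.} By Lemmas~\ref{kl} and~\ref{rho}, $\varphi_\beta=q(\bt)\lK x^-_\beta$ with a scalar function $q$. If $\beta=\rt_i$, then $q=c\,\Phi(t+k_i)=0$. Otherwise $\beta=\gamma+\delta$ with $\gamma$ even and $\delta$ odd. Suppose that $q\neq0$. Then \eqref{B1} and \eqref{B2} give
\[
\lK x^-_\beta\bigl(p_2(\bt)-H_2\bigr)^{-1}x^+_\gamma=0 .
\]
The leading term at large $p_2$ is $\lK x_\beta^-x_\gamma^+=0$. By (K1), $\lK$ then annihilates $[x^-_\beta,x^+_\gamma]$, a non-zero multiple of $x^-_\delta$. So it annihilates $[x^-_\gamma,x^-_\delta]$, a non-zero multiple of $x^-_\beta$. Hence $\varphi_\beta=0$ in any case.
\end{itemize}
This completes the induction.

\medskip\noindent{\bf Proof of (iii).}
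We first claim that, for $\beta$ odd and $y\in\F\cap Y^\pm$ of weight $\pm\beta$, the function $\Phi(\pi^\pm y)$ is a constant multiple of $\Phi(E_\beta)$.

The kernel of $\Phi\pi^\pm$ is a right ideal of $Y^\pm$, so it is closed under commutators. By (i) and \eqref{base}, it contains the even root vectors and the elements $x^\pm_{i,1}\pm k_ix^\pm_{i,0}$ with $\rt_i$ odd. The root $\beta$ is obtained from an odd simple root by adding even positive roots one at a time, each partial sum being a root. Therefore the kernel contains an element of $Y^\pm$ of weight $\pm\beta$ which equals $J(x^\pm_\beta)$ modulo $\g\g$.

After subtracting a multiple of this element, we may assume that $y\in\g\g\cap Y^\pm$. By the triangular decomposition, $y$ is then a combination of $x^\pm_\beta$ and of products $x^\pm_\gamma x^\pm_\delta$. We order these products with $\gamma$ even, so that they lie in the kernel. Together with \eqref{Eodd}, this proves the claim.

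Now we argue by induction on $|\nu|$. Folding \eqref{recZ} with $m=2$ gives
\begin{equation}\label{B3}
\bigl(p_2(\bt)-p_2(\bs)\bigr)\,(\Phi\ot\Phi)(Z)_\nu=(\Phi\ot\Phi)(\rho_2)_\nu ,
\end{equation}
once the right-hand side is known to vanish in smaller weights. We show that it vanishes in weight $\nu$ too.

If $\nu$ is not a root, or is an even root, this follows from Lemma~\ref{rho} and (i). If $\nu$ is an odd simple root, it follows from \eqref{base}, because $t-s=(t+k_i)-(s+k_i)$. For any other odd root, the claim shows that the right-hand side is a constant multiple of $\Phi(E_\nu)(\bs)\,\Phi(E_\nu)(\bt)$. If it were non-zero, $(\Phi\ot\Phi)(Z)_\nu$ would have a pole along the quadric $p_2(\bt)=p_2(\bs)$, which is irreducible since $|\nu|\geq2$. But by Proposition~\ref{HC}(ii) all its poles lie on hyperplanes.\qed

\section{Proof of Theorem~\ref{eigen}}\label{ApC}

For $v\in V$, let $\iota(v)\colon U\to U\ot V$ be the map $x\mapsto x\ot v$. Operators which raise the weight annihilate $\rvec$. So Proposition~\ref{preB}(iii) for $U\ot V$ gives
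\[
X_{U\ot V}\,\iota(\rvec)=\iota(\BB)\star(\alpha X_U).
\]
We apply $\check R$, and use $\check RX_{U\ot V}=X_{V\ot U}\check R$ together with Proposition~\ref{preB}(iii) for $V\ot U$. This yields the action formula
\begin{equation}\label{act}
\check R\,\iota(\BB)=(1\ot X_U)\star\Xi\star(\alpha X_U^{-1}),\qquad \Xi=\Gamma\,\check R\,\iota(\rvec).
\end{equation}
Solving \eqref{act} for $\Xi$ shows that it is regular on the subsets of all the $\sigma\bt$.

The map $\check R$ preserves the total weight, and $\rvec$ has the greatest weight in $V$. Hence $\Xi(\bt)$ equals $\BB(\bt)\ot\xi(\bt)R_0$ up to terms which strictly raise the weight in $U$. Both boundary states have weight zero, so
\[
\lK\,\Xi(\bt)\,\rK=\tau(\bt)\,\BB(\bt).
\]

Now we take the matrix element of \eqref{act} between the boundary states and apply $\Phi$. By Proposition~\ref{key}(ii) and Lemma~\ref{ideal}(i), the factor $\lK X_U$ may be replaced by $\lK$. Thus, off shell,
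\[
\T\,\Bo=\Phi(\tau\BB)+\Phi\bigl(\lK\Xi\star(\alpha F)\bigr),\qquad F=(X_U^{-1}-1)\rK .
\]
By (K3), $\tau$ is even in each parameter, so the first term is $\tau\Bo$. Next we apply Proposition~\ref{key}(ii) to $\rK$, read as a covector on $U^*$. By Proposition~\ref{preB}(iv), it says that $\Phi'$ annihilates $F(-\bt)$. By Lemma~\ref{ideal}(ii), the second term vanishes on shell. This proves the first equality of the theorem.

The transpose of $\check R$ is a module map $U^{\rm t}\ot V^{\rm t}\to V^{\rm t}\ot U^{\rm t}$. So the transpose of $\T$ is a transfer matrix on $V^{\rm t}$ with the two boundaries exchanged. This exchange preserves \eqref{BE}. By the first part, $\sum_\sigma w'(\sigma\bt)\CC(\sigma\bt)$ is a left eigenvector of $\T$ with the eigenvalue $\lK R_0\xi(\bt)\rK=\tau(\bt)$. By \eqref{BE2}, this covector is $\Lambda^{-1}\Co(\bt)$.\qed

\section{Proof of Theorem~\ref{norm}}\label{ApD}

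Suppose first that $\bt$ splits into two subsets with no links between them. The two groups of colors generate commuting subalgebras of $\A$, and on these colors $\rho_1$ is the sum of its two parts. So $Z$ factorizes, by \eqref{recZ}. Both sides of \eqref{N} then factorize, and the Bethe equations decouple. We may therefore assume that the graph of links is connected.

\medskip\noindent{\bf Deformation of the vacuum eigenvalues.}
Fix the on-shell set $\bt$ and take complex numbers $x=(x_1,\dots,x_n)$. Multiply $\alpha_{i_a}(u)$ by $1+x_a(u-t_a)$ near $u=t_a$, and leave it unchanged near $u=-t_a$. This is possible because the points $\pm t_a$ of a given color are distinct. The set $\bt$ remains on shell.

For $\bs$ close to $\bt$, let $S_x(\bs)$ be the right-hand side of \eqref{S} with the deformed functions. It is affine in each $x_a$. It equals \eqref{S2}, so by Proposition~\ref{HC}(iii) it is holomorphic at $\bs=\bt$ for every $x$. Hence its coefficients as a polynomial in $x$ are holomorphic. We put
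\[
\mathcal N(x)=S_x(\bt),\qquad \mathcal D(x)=\det\bigl(\G+\operatorname{diag}(x)\bigr).
\]
Both polynomials are affine in each variable, and the norm is $\mathcal N(0)$.

\medskip\noindent{\bf Zeros of $\mathcal N$.}
Suppose that $\G+\operatorname{diag}(x)$ has a null vector $v$ with no zero entry. Set $s_a=t_a+\varepsilon v_a$ and
\[
x_a(\varepsilon)=\frac{\mathcal E_a(\bs)^{-1}-1}{\varepsilon v_a}.
\]
As $\varepsilon\to0$, this tends to $-(\G v)_a/v_a=x_a$. For the deformation $x(\varepsilon)$, both $\bs$ and $\bt$ are on shell. By \eqref{BE2}, the sum \eqref{S} is then a multiple of $(\Phi'\ot\Phi')(Z)(\bs|\bt)$. This vanishes by Proposition~\ref{key}(iii) for the second boundary. In the limit we get $\mathcal N(x)=0$.

The polynomial $\mathcal D$ is irreducible. Indeed, two non-constant factors would depend on complementary sets of variables. Take $a$ in one set and $b$ in the other. The coefficient of $\prod_{d\ne a,b}x_d$ in $\mathcal D$ is
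\[
(x_a+\G_{aa})(x_b+\G_{bb})-\G_{ab}^2,
\]
and it would factorize too. This forces $\G_{ab}=0$ for all such pairs, which contradicts connectedness by \eqref{Goff}.

A principal minor of order $n-1$ is a non-zero polynomial which omits one variable, so it is not divisible by $\mathcal D$. Hence all these minors are non-zero at a generic point of the hypersurface $\mathcal D=0$. At such a point a null vector has no zero entry, and so $\mathcal N$ vanishes. Thus $\mathcal D$ divides $\mathcal N$. Comparing degrees, we get $\mathcal N=C\,\mathcal D$ with a constant $C$.

\medskip\noindent{\bf The leading coefficient.}
The constant $C$ is the coefficient of $x_1\cdots x_n$ in $\mathcal N$. Only the terms of \eqref{S} with $\sigma=(1,\dots,1)$ contribute to it, so
\[
C=\lim_{\bs\to\bt}\ \prod_a(s_a-t_a)\;A(\bs)\sum_{\sigma'}A(\sigma'\bt)\,Z(-\bs\,|-\sigma'\bt).
\]
By Proposition~\ref{HC}(ii), only $\sigma'=(-1,\dots,-1)$ survives in the limit, and
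\[
C=(-c)^nA(\bt)A(-\bt)\prod_{a\ne b}f(t_a,t_b).
\]
Setting $x=0$ in $\mathcal N=C\,\mathcal D$ gives \eqref{N}.\qed

\section{Proof of Proposition~\ref{exist}}\label{ApE}

Let $\alpha^W_i(v)$ be the eigenvalue of $\xi_i(v)$ on the highest vector of $W$. Subtract from each $-H_{j,m}$ its eigenvalue on this vector. We treat the resulting commuting operators as the power sums of the parameters of color $j$ in a formal set $\bt$. On $W$ we then have
\[
\xi_i(v)=\alpha^W_i(v)\frac{f(\bt,v)}{f(v,\bt)},\qquad x^+_{i,0}\,Q(\bt)=Q(\{\bt,t\})\,x^+_{i,0}.
\]
Here $Q$ is any polynomial in the power sums, $v$ and $t$ have color $i$, and $t$ acts on $x^+_{i,0}$ as in \eqref{log}. The second identity follows from the definition of $H_{j,m}$. In the first one, the logarithms of both sides agree on the highest vector and have the same commutators with all the $x^-_{j,r}$.

Consider the series in $u^{-1}$
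\[
L=\alpha^W(-2u-\bt)\prod_{a<b}\frac{2u+t_a+t_b+c_{ab}}{2u+t_a+t_b-c_{ab}} .
\]
Its coefficients are polynomials in the power sums, so they are operators on $W$. The two identities give
\[
x^+_{i,0}\,L=\xi_i(-2u-t)\,L\,x^+_{i,0}.
\]
An element $y\ot y'$ acts on $W\ot W^*=\End(W)$ by $L\mapsto yLy'^*$. So the last identity says that $\Delta^D_{-2u}(x^+_{i,0})$ annihilates $L$.

The module $U$ is the shift by $u$ of $W\ot(W^*)_{-2u}$. By \eqref{tw}, the non-zero vector $K'=\mathsf R(-2u)\cdot L$ is annihilated by all the $x^+_{i,0}$. It has weight zero, so it is $\g$-invariant. Moreover,
\[
\xi_i(v)\cdot K'=\mathsf R(-2u)\cdot\bigl(\xi_i(v-u)\,L\,\xi_i(-v-u)\bigr)
\]
is even in $v$. For $\theta=\id$, the conditions of Definition~\ref{bstate} are linear equations with coefficients polynomial in $u$. We have found a non-zero solution in series in $u^{-1}$, so there is a non-zero polynomial solution.

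Finally, apply this result to $W^*$ and $-u$, and pass to the $\rm t$-dual. An irreducible module is isomorphic to its $\rm t$-dual, since they have the same highest weight. We thus obtain a covector boundary state on $U$.\qed

\end{document}
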